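\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\hh}{\widehat h}
\newcommand{\Kb}{\overline K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Rigidity of the N\'eron--Tate distance on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
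We prove that the N\'eron--Tate distances between the algebraic points of a curve of genus at least two determine the curve and its algebraically closed ground field. Over number fields and over function fields of characteristic zero, every quasi-isometry whose multiplicative constant is close to one is induced, outside a bounded set, by an isomorphism of schemes. The permitted distortion depends only on the genera. As a consequence, the absolute Galois group of $\bQ$ is the full isometry group of any curve over $\bQ$ of genus at least two without geometric automorphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We prove a rigidity theorem for canonical heights on curves. Theorems of Mordell--Lang and Bogomolov type say that the algebraic points of a curve lie sparsely in the Hilbert space defined by the canonical height of its Jacobian. We show that the shape of this configuration is a complete invariant. It determines the ground field, the curve, and the individual points of large height. This remains true if the distances are known only up to a small fixed relative error and an arbitrary bounded error. Neither the group law nor the Galois action is assumed to be given.

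\subsection{Curves and heights}

Let $K$ be either $\bQ$ or the function field of a polarized normal projective variety of positive dimension over an algebraically closed field. Let $h$ be the corresponding logarithmic Weil height on an algebraic closure $\Kb$. Let $C$ be a curve of genus $g\geq2$ over $\Kb$, with Jacobian $J$, and let $\hh$ be the N\'eron--Tate height of a symmetric theta divisor. Put
\[
 \|a\|=\hh(a)^{1/2},\qquad d(x,y)=\|x-y\|\qquad\bigl(a\in J(\Kb),\ x,y\in C(\Kb)\bigr).
\]
We call the pseudometric $d$ the \emph{N\'eron--Tate distance}. Its bounded sets are the sets of bounded height.

Let $K',C',d'$ be a second set of such data, and let $L\geq1$. A map $\varphi:C(\Kb)\to C'(\Kb')$ is an \emph{$L$-quasi-isometry} if there is $b\geq0$ such that
\begin{equation}\label{eq:qi}
 L^{-1}d(x,y)-b\leq d'(\varphi x,\varphi y)\leq L\,d(x,y)+b
\end{equation}
for all $x,y$, and every point of $C'(\Kb')$ is within distance $b$ of the image.

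By an isomorphism of schemes $C\to C'$ we mean one that need not respect any base. It amounts to an isomorphism of fields $\tau:\Kb\to\Kb'$ together with a $\Kb'$-isomorphism from the conjugate curve $C^\tau$ to $C'$. It induces a bijection $C(\Kb)\to C'(\Kb')$ of closed points.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every integer $g_0\geq2$ there is $\epsilon>0$ with the following property. Let $K,K'$ be as above, each of characteristic zero or of characteristic greater than $1/\epsilon$. Let $C,C'$ be curves over $\Kb,\Kb'$ whose genera lie between $2$ and $g_0$. Then every $(1+\epsilon)$-quasi-isometry
\[
 \varphi:C(\Kb)\longrightarrow C'(\Kb')
\]
coincides, outside a bounded set, with a unique isomorphism of schemes $C\to C'$.
\end{theorem}

In particular $\Kb\simeq\Kb'$. No assumption on isotriviality or on the endomorphisms of $J$ is needed. Some restriction on the distortion is necessary: any two curves of genus at least two over $\Qb$ are $2$-quasi-isometric (Example~\ref{ex:two}).

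For $C$ over $\Qb$, let $M(C)$ be the metric space obtained from $C(\Qb)$ by identifying points at distance zero, that is, points whose difference is torsion.

\begin{corollary}\label{cor:isom}
Let $C,C'$ be curves of genus at least two over $\Qb$. Every bijective isometry $M(C)\to M(C')$ is induced by a unique isomorphism of schemes $C\to C'$, and every such isomorphism induces an isometry. In particular, if $C$ is defined over $\bQ$ and has no nontrivial automorphism over $\Qb$, then
\[
 \operatorname{Isom}M(C)\simeq\Gal(\Qb/\bQ).
\]
\end{corollary}

The constant $\epsilon$ comes from a compactness argument, and we do not compute it. We do not treat small positive characteristics or subvarieties of higher dimension.

\subsection{Related results}

Much of the Diophantine geometry of curves concerns the space $(C(\Kb),d)$. Mumford \cite{Mum65} showed that distinct points of large height are far apart, and Vojta's proof of the Mordell conjecture \cite{Voj91} bounds from below the angle between two points of very different large heights. Over $\Qb$, the Bogomolov conjecture, proved by Ullmo \cite{Ull98} and Zhang \cite{Zha98}, says that small balls are finite. Poonen \cite{Poo99} and Zhang \cite{Zha00} proved that only finitely many points of the curve lie very close to a subgroup of finite rank. Liu \cite{Liu26} recently established the analogue over function fields of characteristic zero, for all subvarieties of semi-abelian varieties. That paper was the starting point of the present one. These results are properties shared by large classes of curves, and some hold uniformly in moduli \cite{DGH21}. Theorem~\ref{thm:main} shows that the same distances nevertheless tell the curves apart. Of the results just listed, its proof uses only Mumford's.

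The closest earlier reconstruction theorem is due to Zilber \cite{Zil14}, who answered a question of Bogomolov--Korotiaev--Tschinkel \cite{BKT10}. It recovers a curve from the abstract group $J(\Kb)$ together with the subset $C(\Kb)$. Castle--Hasson \cite{CH25} extended it to subvarieties of semi-abelian varieties, and Castle--Dan-Cohen--Hasson \cite{CDH26} to generalized Jacobians. We use Zilber's theorem in the last step, and our task is to produce the group. An isometry sees linear equivalence only modulo points of height zero, and a quasi-isometry sees it only modulo errors of unbounded height. Proposition~\ref{prop:exact} removes these errors. It is in the spirit of the reconstruction of a field from its multiplicative group modulo constants by Bogomolov--Tschinkel \cite{BT09}. For the multiplicative group, the normed space defined by the height was described by Allcock--Vaaler \cite{AV09}. We know of no earlier form of Theorem~\ref{thm:main}, even for exact isometries.

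Several tools in the proof are borrowed. Recognizing a complete fiber by the linearity of its trace belongs to the converse of Abel's theorem \cite{Gri76}, and is the principle of the trace test of Sommese--Verschelde--Wampler \cite{SVW02}. Our description of branch divisors by canonical divisors follows the use of Gauss maps by Andreotti \cite{And58} and Kr\"amer \cite{Kra21}. Subfields of an ultraproduct defined by the growth of heights appear in the work of Robinson--Roquette \cite{RR75} and of Ben Yaacov--Hrushovski \cite{BH22}.

\subsection{Plan of proof}

The height of a divisor of degree zero is a linear combination of the squared distances between its points. Hence a $(1+\epsilon)$-quasi-isometry $\varphi$ sends a principal divisor to a divisor whose class is small compared with the points in its support. We must show that this class is zero. In an ultraproduct in which $\epsilon$ tends to zero, the small classes become the points of the Jacobian over an algebraically closed subfield. The question is then algebraic: does a bijection that respects linear equivalence up to constants respect it exactly?

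A single relation cannot answer this, because it can still be solved after a constant is added. We use an overdetermined system. For generic classes $\xi,\eta$ of degrees $g+1$ and $g-1$, the equations
\[
 E+p+q=\xi,\qquad E'+p-q=\eta
\]
in points $p,q$ and effective divisors $E,E'$ have $2g(g+1)$ solutions. These solutions satisfy one further linear relation: the sum of their points $p$ is $(g+1)(\xi+\eta)$. Section~\ref{sec:trace} shows that this relation is destroyed, even up to a constant, if different constants are added to $(\xi,\eta)$ for different solutions. The reason is that no branch divisor of the system is a nontrivial translate of a branch divisor. Section~\ref{sec:exact} deduces that all principal divisors are preserved.

Section~\ref{sec:scale} transfers this conclusion to divisors of bounded length whose points have large and comparable heights. In Section~\ref{sec:main}, these relations are assembled into an isomorphism of Picard groups that carries one curve onto the other, and Zilber's theorem applies.

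\subsection{Notation and terminology}

Curves are smooth, projective, and connected. We write $\sim$ for linear equivalence, $\kappa$ for the canonical class, and $C^{(m)}$ for the $m$th symmetric power. A divisor and its class are denoted by the same symbol. Maps on points are extended linearly to divisors. The \emph{length} of $\sum n_ix_i$, with the $x_i$ distinct, is $\sum|n_i|$. A point of a variety is \emph{generic} over a field if it lies in no proper closed subset defined over that field. Points $x_1,\dots,x_m$ of $C$ are \emph{independent} if they form a generic point of $C^m$.

Let $W\subset\Pic^{g-1}$ be the locus of effective classes. We use the following standard facts, valid in every characteristic; see \cite{Mil86}.
\begin{enumerate}
\item[(J1)] $W$ is an irreducible ample divisor, $\kappa-W=W$, and no nonzero translation preserves $W$. The classes with $h^0\geq2$ form a proper closed subset of $W$. For $\lambda\in\Pic^g$, the pullback of $\mathcal O(W)$ by the map $x\mapsto\lambda-x$ on $C$ has class $\lambda$.
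\item[(J2)] If $x_1,\dots,x_m$ are independent, the class $\pm x_1\pm\dots\pm x_m$ has transcendence degree $\min\{m,g\}$. A generic class of degree $g$ contains exactly one effective divisor, and its $g$ points are independent.
\end{enumerate}

\section{A trace test on the Jacobian}\label{sec:trace}

In this section $k\subset F$ are algebraically closed fields of characteristic zero, and $C$ is a curve of genus $g\geq2$ over $k$. Genericity refers to $k$. Put
\[
 Y=C\times C\times C^{(g-1)}\times C^{(g-1)},\qquad T=\Pic^{g+1}\times\Pic^{g-1}.
\]
Both are smooth projective varieties of dimension $2g$. Define
\[
 \pi:Y\longrightarrow T,\qquad \pi(p,q,E,E')=(E+p+q,\ E'+p-q),
\]
and write $p(y)$ for the first coordinate of $y\in Y$. We show that a linear condition recognizes the generic fibers of $\pi$.

\begin{proposition}\label{prop:trace}
The morphism $\pi$ is generically finite of degree $N=2g(g+1)$. Let $t=(\xi,\eta)\in T(F)$ be generic.
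\begin{enumerate}
\item If $y_1,\dots,y_N$ are the points of $\pi^{-1}(t)$, then $\sum_jp(y_j)$ has class $(g+1)(\xi+\eta)$.
\item Let $y_1,\dots,y_N\in Y(F)$ be distinct points with $\pi(y_j)-t\in J(k)^2$ for every $j$. If the class of $\sum_jp(y_j)$ is rational over $k(t)$, then $\pi(y_1)=\dots=\pi(y_N)$.
\end{enumerate}
\end{proposition}

\subsection{Two curves in $C\times C$}

For $(\xi,\eta)\in T(F)$, let $Z_\xi$ and $Z^-_\eta$ be the scheme-theoretic inverse images of $W$ under
\[
 (p,q)\longmapsto\xi-p-q\qquad\text{and}\qquad(p,q)\longmapsto\eta-p+q,
\]
respectively. As a set, $Z_\xi\cap Z^-_\eta$ is the projection of $\pi^{-1}(\xi,\eta)$ to $C\times C$.

\begin{lemma}\label{lem:finite}
Suppose that $\xi$ is generic and that $\eta$ has transcendence degree at least $g-1$ over $k$. Then $Z_\xi\cap Z^-_\eta$ is finite.
\end{lemma}

No independence between $\xi$ and $\eta$ is assumed.

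\begin{proof}
For all but finitely many $q\in C(F)$, the class $\xi-q$ contains a single effective divisor, and this divisor is reduced. Indeed, these are open conditions, and by (J2) they hold when $q$ is generic over $k(\xi)$. In particular $Z_\xi$ is a divisor. It is the pullback of an ample divisor by a generically finite map, so it is nef and big, and hence connected. The fiber over $\xi$ of the sum map $C\times C\times C^{(g-1)}\to\Pic^{g+1}$ is smooth by generic smoothness. It maps onto $Z_\xi$ with projective spaces as fibers, so it is connected. Thus it is irreducible, and so is $Z_\xi$.

Suppose that the intersection is infinite. Then $Z_\xi\subset Z^-_\eta$ as sets. By (J1), we have $h^0(\kappa-\eta)=h^0(\eta)\leq1$. Riemann--Roch therefore gives $h^0(\eta+q)=1$ for all but finitely many $q$. For general $q$, the unique effective divisor in $\eta+q$ contains the $g$ distinct points of the divisor in $\xi-q$. Hence $\eta+q=\xi-q$ for infinitely many $q$, which is impossible.
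\end{proof}

\subsection{The branch divisors}

Put $V=H^0(C,\kappa)$. Translation identifies every cotangent space of $T$ with $V\oplus V$. The form $\pi^*(\alpha,\beta)$ vanishes at $(p,q,E,E')$ if and only if
\begin{equation}\label{eq:critical}
 \alpha|_E=0,\qquad\beta|_{E'}=0,\qquad(\alpha+\beta)(p)=0,\qquad(\alpha-\beta)(q)=0.
\end{equation}

\begin{lemma}\label{lem:critical}
The morphism $\pi$ is generically \'etale. If $y$ is a critical point of transcendence degree $2g-1$ and $(\alpha,\beta)\neq0$ satisfies \eqref{eq:critical} at $y$, then $[\alpha:\beta]$ is generic in $\bP(V\oplus V)$.
\end{lemma}

\begin{proof}
Let $I\subset\bP(V\oplus V)\times Y$ be defined by \eqref{eq:critical}. Its image in $Y$ is the critical locus. At most one of the forms $\alpha,\beta,\alpha+\beta,\alpha-\beta$ is zero at a point of $\bP(V\oplus V)$. Over each of the loci $\alpha=0$ and $\beta=0$, the dimension of $I$ is $2g-2$. Over each of the loci $\alpha=\pm\beta$, it is $g\leq2g-2$. Over the remaining open set, $I$ is quasi-finite. Thus $\dim I\leq2g-1$, and a point of $I$ of transcendence degree $2g-1$ lies over a generic point of $\bP(V\oplus V)$.
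\end{proof}

A \emph{branch divisor} is a prime divisor of $T$ contained in the image of the critical locus.

\begin{lemma}\label{lem:branch}
Let $B$ be a branch divisor.
\begin{enumerate}
\item If $c\in J(k)^2$ and $B+c$ is a branch divisor, then $c=0$.
\item Every inertia group at $B$ acts on the generic fiber of $\pi$ through a group generated by one transposition.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B+c$ is a branch divisor, where $c=0$ is allowed. Work in a sufficiently large algebraically closed field. Let $t$ be a generic point of $B$, and let $y_i=(p_i,q_i,E_i,E_i')$, for $i=1,2$, be critical points over $t$ and $t+c$, respectively. We claim that $y_1=y_2$.

The inverse images of $B$ and $B+c$ have dimension $2g-1$. Hence the two fibers are finite, and each $y_i$ has transcendence degree $2g-1$. Finiteness gives $h^0(E_i)=h^0(E_i')=1$. In characteristic zero, the image of $d\pi$ at $y_i$ contains the tangent space of the branch divisor. It equals that space because $y_i$ is critical. The tangent spaces of $B$ at $t$ and of $B+c$ at $t+c$ agree, so one pair $(\alpha,\beta)\neq0$ satisfies \eqref{eq:critical} at both $y_1$ and $y_2$. By Lemma~\ref{lem:critical}, we can scale it to be a generic point of $V\oplus V$.

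Put $u=\alpha+\beta$ and $v=\alpha-\beta$, and consider the points
\[
 A=E_2-E_1,\qquad A'=E_2'-E_1',\qquad P=p_2-p_1,\qquad Q=q_2-q_1
\]
of $J$. By \eqref{eq:critical}, they are algebraic over the fields of definition of $[\alpha],[\beta],[u],[v]\in\bP(V)$, respectively. Moreover,
\begin{equation}\label{eq:four}
 (A+P+Q,\ A'+P-Q)=c.
\end{equation}
Choose a basis of $V$, and extend the derivation $\partial/\partial u_i$ of $k(u,v)$ to the algebraic closure. Let $\partial_i$ be the associated logarithmic derivative, a homomorphism from the points of $J$ to $\Lie J$. Since $\partial_iQ=0$, equation \eqref{eq:four} gives $\partial_iP=-\partial_iA$. The left side is algebraic over $k(u)$ and the right side is algebraic over $k(\alpha)$. These fields are algebraically independent over $k$, so $\partial_iP$ is rational over $k$. Since $P$ is algebraic over $k([u])$, Euler's relation gives $\sum_iu_i\partial_iP=0$. Hence every $\partial_iP$ vanishes, and $P\in J(k)$. In the same way $Q\in J(k)$, and then $A,A'\in J(k)$ by \eqref{eq:four}.

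The canonical system has no base points, so the zero $p_1$ of $u$ is a generic point of $C$. Translation by $P$ thus preserves $C\subset\Pic^1$, and therefore $W$. By (J1), $P=0$ and $p_1=p_2$. Likewise $q_1=q_2$. Since $h^0(\kappa-E_1)=h^0(E_1)=1$, the class of $E_1$ determines $[\alpha]$. It is therefore a generic point of $W$, and translation by $A$ preserves $W$. Thus $A=0$ and $E_1=E_2$. Likewise $E_1'=E_2'$. This proves the claim, and with it~(1).

The case $c=0$ shows that there is exactly one critical point over $t$. It remains to show that its ramification index $e$ is two. At a general closed point $y$ of the corresponding ramification divisor, there are formal coordinates in which $\pi$ has the form $(z,w)\mapsto(z^e,w)$. Let $(\alpha,\beta)\neq0$ satisfy \eqref{eq:critical} at $y$. By Lemma~\ref{lem:critical} and Bertini's theorem, the four forms $\alpha,\beta,\alpha\pm\beta$ have simple zeros. In particular $E$ and $E'$ are reduced. Local parameters $z_1,\dots,z_{2g}$ at the points making up $y$ are then coordinates on $Y$, and
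\[
 \pi^*(\alpha,\beta)=\sum_if_i(z_i)\,dz_i,
\]
where each $f_i$ has a simple zero. So the coefficients of this form generate the maximal ideal at $y$. In the coordinates $(z,w)$, the coefficient of $dz$ is divisible by $z^{e-1}$. Hence $e=2$.
\end{proof}

\begin{lemma}\label{lem:monodromy}
The inertia groups at the branch divisors generate the full symmetric group of the generic fiber of $\pi$. The map $y\mapsto p(y)$ is injective on this fiber.
\end{lemma}

\begin{proof}
Let $G$ be the monodromy group, $G_1$ the stabilizer of a point of the fiber, and $G_0$ the normal subgroup generated by the inertia groups. By purity of the branch locus, the fixed field of $G_1G_0$ is the function field of a connected finite \'etale cover $T_1\to T$. The morphism $\pi$ lifts to $T_1$, since it does so rationally and $Y$ is normal. Fix $p,q$ and all but one point of each of $E,E'$. This gives a map $C\times C\to Y$ whose composite with $\pi$ is a product of two Abel--Jacobi maps. That product is surjective on \'etale fundamental groups, so $T_1=T$. Thus $G_0$ is transitive. A transitive group generated by transpositions is the symmetric group.

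If two points of the fiber had the same image under $p$, then all would, by double transitivity. The projection $p:Y\to C$ would factor through a dominant rational map from $T$ to $C$. An abelian variety admits no such map to a curve of genus at least two.
\end{proof}

\subsection{The trace}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
By Lemma~\ref{lem:critical}, the fiber $\pi^{-1}(t)$ is finite and reduced, and its points are generic in $Y$. The map $C^{(g-1)}\to W$ is birational, so this fiber is isomorphic to the scheme $Z_\xi\cap Z^-_\eta$. Let $\Delta$ be the diagonal of $C\times C$, and let subscripts denote pullback by the two projections. By (J1) and the seesaw principle,
\[
 Z_\xi\sim\xi_1+\xi_2-\Delta,\qquad Z^-_\eta\sim\eta_1+(\kappa-\eta)_2+\Delta.
\]
Push their intersection product forward by the first projection. Since $\Delta^2$ gives $-\kappa$, the result is
\[
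 (g-1)\xi+(g+1)\eta+2\xi-\eta-(\kappa-\eta)+\kappa=(g+1)(\xi+\eta).
\]
Its degree is $2g(g+1)$. This proves the first assertion and~(1).

For~(2), put $\Phi_c=\pi^{-1}(t+c)$ for $c\in J(k)^2$, and put $\Sigma=\{y_1,\dots,y_N\}$. The sets $\Phi_c$ are disjoint, each has $N$ elements, and each is stable under the absolute Galois group of $k(t)=k(T)$. The action on $\Phi_c$ is ramified exactly at the divisors $B-c$, with $B$ a branch divisor. Choose $c$ such that $\Sigma$ meets $\Phi_c$. Let $\tau$ belong to an inertia group at some $B-c$. By Lemma~\ref{lem:branch}, it acts trivially on $\Phi_{c'}$ for $c'\neq c$, and it acts on $\Phi_c$ trivially or as a transposition.

Suppose that $\tau$ exchanges $y\in\Sigma$ with $y'\notin\Sigma$. Since $\tau$ fixes the class of $\sum_jp(y_j)$, we obtain $p(y)\sim p(y')$, and hence $p(y)=p(y')$. This contradicts Lemma~\ref{lem:monodromy}. Thus $\Sigma\cap\Phi_c$ is stable under all these inertia groups. By the same lemma they generate a transitive group, so $\Phi_c\subset\Sigma$. Both sets have $N$ elements, and therefore they are equal.
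\end{proof}

\section{Linear equivalence up to constants}\label{sec:exact}

We apply the trace test to a bijection between the nonconstant points of two curves. Let $k\subset F$ and $k'\subset F'$ be algebraically closed fields. Let $C/k$ and $C'/k'$ be curves of genera $g,g'\geq2$. Put
\[
 C^*=C(F)\setminus C(k),\qquad C'^*=C'(F')\setminus C'(k').
\]
We consider bijections $\varphi:C^*\to C'^*$ subject to the following conditions.
\begin{enumerate}
\item[(H1)] If $D$ is a principal divisor supported in $C^*$, the class of $\varphi D$ lies in $J'(k')$. The analogous statement holds for $\varphi^{-1}$.
\item[(H2)] For all finitely generated extensions $k_1\subset F$ of $k$ and $k_1'\subset F'$ of $k'$, there is $x\in C^*$ such that $x$ is generic over $k_1$ and $\varphi x$ is generic over $k_1'$.
\end{enumerate}

\begin{proposition}\label{prop:exact}
Suppose that the fields have characteristic zero and that $\varphi$ satisfies \textup{(H1)} and \textup{(H2)}. Then $g=g'$, and $\varphi D$ is principal for every principal divisor $D$ supported in $C^*$.
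\end{proposition}

We do not know in advance that $\varphi$ preserves independence. Call a tuple in $C^*$ \emph{free} if its points are independent over $k$ and their images are independent over $k'$. Call it free \emph{over} a finite set $\Sigma\subset C^*$ if the same holds over $k(\Sigma)$ and $k'(\varphi\Sigma)$. By (H2), there are free tuples of every length over every $\Sigma$. An effective divisor in a tuple stands for the list of its points, with multiplicity.

The hypotheses of Proposition~\ref{prop:exact} are in force until \S\ref{sec:constant}.

\subsection{Free fibers}

\begin{lemma}\label{lem:genus}
We have $g=g'$.
\end{lemma}

\begin{proof}
Let $(G,x,y)$ be free, with $G$ effective of degree $g$. The class $G+x-y$ is generic, so by (J2) it contains an effective divisor $G_1$ supported in $C^*$. By (H1), the classes of $\varphi G+\varphi x-\varphi y$ and $\varphi G_1$ differ by a constant. The first has transcendence degree $\min\{g+2,g'\}$ over $k'$, and the second has transcendence degree at most $g$. Hence $g'\leq g$. Apply the same argument to $\varphi^{-1}$.
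\end{proof}

Let $\pi:Y\to T$ and $\pi':Y'\to T'$ be the morphisms of Section~\ref{sec:trace} for $C$ and $C'$. They now have the same degree $N$. A generic point $y\in Y(F)$ consists of points of $C^*$, so $\varphi y\in Y'(F')$ is defined.

\begin{lemma}\label{lem:fiber}
Let $y_1\in Y(F)$ be free, and let $y\in Y(F)$ satisfy $\pi(y)=\pi(y_1)$. Then $y$ is generic, and $\pi'(\varphi y)=\pi'(\varphi y_1)$.
\end{lemma}

\begin{proof}
The point $\pi(y_1)$ is generic. Its fiber therefore consists of $N$ generic points $y_1,\dots,y_N$. The point $t'=(\xi',\eta')=\pi'(\varphi y_1)$ is generic as well. The points $\varphi y_j$ are distinct, and (H1) gives $\pi'(\varphi y_j)-t'\in J'(k')^2$. Write $y_1=(p,q,E,E')$. By Proposition~\ref{prop:trace}(1),
\[
 \sum_jp(y_j)\sim(g+1)(E+E'+2p).
\]
By (H1), the class of $\sum_jp(\varphi y_j)$ differs from $(g+1)(\xi'+\eta')$ by a constant, so it is rational over $k'(t')$. Now apply Proposition~\ref{prop:trace}(2) to $C'$.
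\end{proof}

\subsection{Pencils}

We next place two members of a generic pencil in one free fiber.

\begin{lemma}\label{lem:pencil}
Let $(D,z)$ be free, with $D$ effective of degree $g+1$. Let $D_1\sim D$ be the effective divisor containing $z$. Then $D_1$ is supported in $C^*$, and $\varphi D_1\sim\varphi D$.
\end{lemma}

\begin{proof}
The class $D-z$ is generic of degree $g$. Hence $D_1$ is unique and supported in $C^*$. Write $D=E+p+q$ and $D_1=E_1+z+w$, with $E,E_1$ effective. Choose an effective divisor $G$ of degree $g-2$ such that $(D,z,G)$ is free. Every translate of $C$ meets the ample divisor $W$. Thus there are $e\in C(F)$ and an effective divisor $E_1'$ such that
\[
 G+e+p-q\sim E_1'+z-w.
\]
The points $y_1=(p,q,E,G+e)$ and $y_2=(z,w,E_1,E_1')$ then have the same image $(\xi,\eta)$ under $\pi$. By Lemma~\ref{lem:fiber}, it suffices to prove that $y_1$ is free.

The class $\xi$ is generic. By (J2), the class $\eta-e=G+p-q$ has transcendence degree $g$, so $\eta$ has transcendence degree at least $g-1$. Since $(z,w)\in Z_\xi\cap Z_\eta^-$, Lemma~\ref{lem:finite} shows that $z$ is algebraic over $k(y_1)$. So are the points of $D$ and $G$. These $2g$ points are independent, and hence $y_1$ is generic. It follows that $y_2$ is generic too.

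We can therefore apply $\varphi$ to both points. Put $(\xi',\eta')=\pi'(\varphi y_2)$. By (H1), this pair differs from $\pi'(\varphi y_1)$ by a constant, so it is rational over $k'(\varphi y_1)$. Up to constants, $\xi'$ is the class of $\varphi D$ and $\eta'-\varphi e$ is that of $\varphi G+\varphi p-\varphi q$. Thus $\xi'$ is generic and $\eta'$ has transcendence degree at least $g-1$. Lemma~\ref{lem:finite}, applied to $C'$, shows that $\varphi z$ is algebraic over $k'(\varphi y_1)$. The $2g$ points of $(\varphi D,\varphi z,\varphi G)$ are independent, so $\varphi y_1$ is generic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $\sum_{i=1}^m(x_i-y_i)$ be principal, with $x_i,y_i\in C^*$, and let $\Sigma$ be the set of these points. Choose $(G_0,z)$ free over $\Sigma$, with $G_0$ effective of degree $g$. Define effective divisors $H_i,G_i$ of degree $g$ successively by
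\begin{equation}\label{eq:chain}
 G_{i-1}+x_i\sim H_i+z\sim G_i+y_i\qquad(1\leq i\leq m).
\end{equation}
Each class differs from that of $G_0$ by a class rational over $k(\Sigma,z)$, and so is generic over that field. By (J2), each divisor is uniquely determined and its points are independent over $k(\Sigma,z)$. By (H1), the class of its image under $\varphi$ is generic over $k'(\varphi\Sigma,\varphi z)$. Hence the points of the image are independent over that field.

The tuples $(G_{i-1}+x_i,z)$ and $(H_i+z,y_i)$ are therefore free. By Lemma~\ref{lem:pencil}, the relations \eqref{eq:chain} remain true after applying $\varphi$. Their sum gives
\[
 \varphi G_0+\sum_i(\varphi x_i-\varphi y_i)\sim\varphi G_m.
\]
But $G_m\sim G_0$, so $G_m=G_0$ by uniqueness. Together with Lemma~\ref{lem:genus}, this proves the proposition.
\end{proof}

\subsection{The constant points}\label{sec:constant}

Once the group law is known, the nonconstant points determine the constant ones. The following lemma holds in every characteristic.

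\begin{lemma}\label{lem:constant}
Suppose that $g=g'$. Let $\Psi:\Pic(C_F)\to\Pic(C'_{F'})$ be a degree-preserving isomorphism of groups that restricts to a bijection $\varphi:C^*\to C'^*$ satisfying \textup{(H2)}. Then $\Psi(C(F))=C'(F')$.
\end{lemma}

\begin{proof}
Let $x\in C(k)$, and put $a=\Psi(x)$. By (H2), choose an effective divisor $E$ of degree $g-1$ whose points are independent over $k$ and whose images are independent over $k'(a)$. Since $h^0(\kappa-x)=g-1$, we have $h^0(\kappa-x-E)=0$. Thus $x+E$ is the only effective divisor in its class.

The class $a+\varphi E$ has degree $g$, so it contains an effective divisor $G$. If $G$ were supported in $C'^*$, then $\varphi^{-1}G$ would be an effective divisor equivalent to $x+E$ and not containing $x$. Hence $G$ contains a point $x'\in C'(k')$, and $(a-x')+\varphi E$ lies in the theta divisor $W'$ of $C'$. The class of $\varphi E$ is generic in $W'$ over $k'(a)$. Translation by $a-x'$ therefore preserves $W'$, and $a=x'$ by (J1). The opposite inclusion follows by symmetry.
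\end{proof}

\section{Relations among points of comparable height}\label{sec:scale}

We return to the setting of the introduction. Fix a point $o$ on each curve $C$, and put
\[
 \|x\|=d(x,o),\qquad C[R_1,R_2]=\{x\in C(\Kb):R_1\leq\|x\|\leq R_2\}.
\]
In this section, the meaning of ``sufficiently large'' may depend on the curves, their base points, and the quasi-isometry.

\begin{proposition}\label{prop:local}
For all integers $g,g'\geq2$ and $\ell,\Lambda\geq1$, there is $\epsilon>0$ with the following property. Let $K,K'$ have characteristic zero or greater than $1/\epsilon$, and let $\varphi:C(\Kb)\to C'(\Kb')$ be a $(1+\epsilon)$-quasi-isometry between curves of genera $g,g'$. Then
\begin{enumerate}
\item $g=g'$;
\item for all sufficiently large $R$, the map $\varphi$ sends every principal divisor of length at most $\ell$ supported in $C[R,\Lambda R]$ to a principal divisor.
\end{enumerate}
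\end{proposition}

\subsection{Quasi-isometries at large height}

We need two classical estimates, both valid over any field with a product formula; see \cite[Chapter~9]{BG06}. First, let $f:C\to\bP^1$ be a finite morphism. Heights of divisors of equal degree on $C$ differ by $O(1+\|x\|)$. Hence there is $c>0$ such that
\begin{equation}\label{eq:norm}
 \|x\|=c\,h(f(x))^{1/2}+O(1).
\end{equation}
The rational powers of one element of positive height have heights dense in $[0,\infty)$. In particular, $C[R,2R]$ is nonempty for all sufficiently large $R$.

Second, let $\langle\ ,\ \rangle$ be the inner product of $\|\ \|$, and put $\rho(x,y)=(\|x\|^2+\|y\|^2)^{1/2}$. Mumford's inequality \cite{Mum65} states that, for $x\neq y$,
\[
 2g\langle x-o,y-o\rangle\leq\rho(x,y)^2+O(1+\rho(x,y)).
\]
Since $g\geq2$, it gives the lower bound in
\begin{equation}\label{eq:mumford}
 \rho(x,y)/\sqrt2-O(1)\leq d(x,y)\leq\sqrt2\,\rho(x,y)\qquad(x\neq y).
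\end{equation}
The upper bound follows from the triangle inequality.

\begin{lemma}\label{lem:qi}
Let $0<\epsilon\leq1$, and let $\varphi:C(\Kb)\to C'(\Kb')$ be a $(1+\epsilon)$-quasi-isometry.
\begin{enumerate}
\item If $\|x\|$ is sufficiently large, then $\|x\|/3\leq\|\varphi x\|\leq3\|x\|$.
\item There is a $(1+\epsilon)$-quasi-isometry $\psi:C'(\Kb')\to C(\Kb)$ such that $\psi\varphi$ and $\varphi\psi$ are the identity outside bounded sets.
\item If $R$ is sufficiently large, every divisor $D$ of degree zero and length $\ell$ supported in $C[0,R]$ satisfies
\[
 \bigl|\,\|\varphi D\|^2-\|D\|^2\bigr|\leq11\epsilon\ell^2R^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) follows from \eqref{eq:qi} with $y=o$. By \eqref{eq:mumford}, a point of large norm is far from all other points. Hence $\varphi x\neq\varphi y$ if $\|x\|$ is large and $y\neq x$. For the same reason, a point of $C'$ of large norm that is within $b$ of the image belongs to the image. Thus $\varphi$ restricts to a bijection between the complements of two bounded sets. Extend the inverse by sending the remaining points to $o$. This gives~(2).

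For~(3), take $R\geq b/\epsilon$ and write $D=\sum n_ix_i$. Since $\sum n_i=0$,
\[
 \|D\|^2=-\frac12\sum_{i,j}n_in_j\,d(x_i,x_j)^2,
\]
and the same formula holds for $\varphi D$. Each distance $d(x_i,x_j)$ is at most $2R$, and $\varphi$ changes it by at most $3\epsilon R$. Its square changes by at most $21\epsilon R^2$.
\end{proof}

\subsection{Fields defined by growth of heights}\label{sec:ultra}

Fix $g$. The Hilbert scheme of tricanonical curves provides an affine scheme $S$ of finite type over $\bZ$ with a family of pointed curves of genus $g$, such that every pointed curve of genus $g$ over an algebraically closed field is a fiber. After replacing $S$ by the disjoint union of an affine open cover, embed the relative Jacobian in a projective space over $S$ by a symmetric line bundle of class six times the principal polarization. Embed the curves in their Jacobians by the base points.

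Consider a sequence of fields $K_n$ and pointed curves $C_n$ of genus $g$ over $\Kb_n$, given by points $s_n\in S(\Kb_n)$. Fix a nonprincipal ultrafilter on the positive integers. The words ``almost all'' and the symbol $O$ applied to sequences refer to this ultrafilter. Let $\bK$ be the ultraproduct of the fields $\Kb_n$. The point $(s_n)\in S(\bK)$ defines a pointed curve $C$ of genus $g$. The set $C(\bK)$ and the group $J(\bK)$ are the ultraproducts of the $C_n(\Kb_n)$ and the $J_n(\Kb_n)$. In particular, a sequence of divisors $D_n$ of bounded length defines a divisor on $C$, which is principal if and only if almost all $D_n$ are.

For a sequence of real numbers $r_n\geq1$, put
\[
 \bK(r_n)=\{(t_n)\in\bK:h(t_n)=O(r_n^2)\}.
\]
The usual bounds for the heights of sums, products, and roots of polynomials show that this is an algebraically closed subfield of $\bK$. Call $(r_n)$ \emph{admissible} if $r_n^2$ bounds both the heights of the coordinates of $s_n$ and the bounded function $|h-6\hh|$ on $J_n(\Kb_n)$. Here $h$ is the height in the chosen projective embedding. For admissible $(r_n)$, the curve $C$ is defined over $\bK(r_n)$, and
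\begin{equation}\label{eq:rational}
 J(\bK(r_n))=\{(a_n):\|a_n\|=O(r_n)\},\qquad
 C(\bK(r_n))=\{(x_n):\|x_n\|=O(r_n)\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that the assertion fails for each $\epsilon=n^{-4}$. Choose counterexamples $\varphi_n:C_n(\Kb_n)\to C_n'(\Kb_n')$, with quasi-inverses $\psi_n$ as in Lemma~\ref{lem:qi}(2). Both ultraproducts $\bK,\bK'$ have characteristic zero.

Choose $R_n$ so that $(R_n/n)$ is admissible for both sequences of curves. We also require $R_n/n$ to exceed the thresholds in Lemma~\ref{lem:qi} for $\varphi_n$ and $\psi_n$, and $C_n[R,2R]$ to be nonempty for $R\geq R_n$. If $g=g'$, then~(2) fails for arbitrarily large $R$. In this case we require in addition that there be a principal divisor $D_n$ of length at most $\ell$, supported in $C_n[R_n,\Lambda R_n]$, with $\varphi_nD_n$ not principal. Put
\[
 k=\bK(R_n/n),\qquad F=\bigcup_{0<\theta<1}\bK(n^\theta R_n),
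\]
and define $k'\subset F'\subset\bK'$ in the same way. These fields are algebraically closed. By \eqref{eq:rational} and Lemma~\ref{lem:qi}(1)--(2), the maps $\varphi_n$ induce a bijection
\[
 \varphi:C(F)\setminus C(k)\longrightarrow C'(F')\setminus C'(k'),
\]
whose inverse is induced by the $\psi_n$.

Let $(G_n)$ represent a principal divisor supported in $C(F)\setminus C(k)$. For almost all $n$, the divisor $G_n$ is principal and supported in $C_n[0,nR_n]$. Lemma~\ref{lem:qi}(3) gives
\[
 \|\varphi_nG_n\|^2=O(n^{-4}\cdot n^2R_n^2)=O\bigl((R_n/n)^2\bigr).
\]
Hence the class of its image lies in $J'(k')$. The same argument applies to the $\psi_n$, and (H1) follows.

Finitely generated extensions as in (H2) are contained in the algebraically closed fields $\bK(n^\theta R_n)$ and $\bK'(n^\theta R_n)$ for some $\theta<1$. Take $\theta<\theta_1<1$ and $x_n\in C_n[n^{\theta_1}R_n,2n^{\theta_1}R_n]$. Then $x=(x_n)$ lies in $C(F)$. By \eqref{eq:rational} and Lemma~\ref{lem:qi}(1), neither $x$ nor $\varphi x$ is rational over the corresponding smaller field. This proves (H2).

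Proposition~\ref{prop:exact} now gives $g=g'$. The divisor $(D_n)$ is then defined. It is principal and supported in $C(F)\setminus C(k)$, so its image is principal by the same proposition. Thus $\varphi_nD_n$ is principal for almost all $n$, a contradiction.
\end{proof}

The same construction represents any point of the Jacobian by points of the curve whose heights are comparable.

\begin{lemma}\label{lem:represent}
There is an integer $\Lambda_g$, depending only on $g$, with the following property. Let $C$ be a curve of genus $g$ over $\Kb$, and let $R$ be sufficiently large. Then every $a\in J(\Kb)$ with $\|a\|\leq R$ is the class of a divisor of length at most $2g$ supported in $C[R,\Lambda_gR]$.
\end{lemma}

\begin{proof}
Otherwise there are curves $C_n$, an admissible sequence $(R_n)$, and points $a_n$ with $\|a_n\|\leq R_n$ that have no such representative in $C_n[R_n,nR_n]$. Put $k=\bK(R_n)$ and $F=\bigcup_{0<\theta<1}\bK(n^\theta R_n)$. This is a strictly increasing union of algebraically closed fields, so $F/k$ has infinite transcendence degree. Let $G$ be a sum of $g$ points of $C(F)$ independent over $k$. The point $a=(a_n)$ lies in $J(k)$, so the class $a+G$ is generic. By (J2), it contains an effective divisor $G_1$ supported in $C(F)\setminus C(k)$. Every point $(x_n)$ of $C(F)\setminus C(k)$ satisfies $R_n\leq\|x_n\|\leq nR_n$ for almost all $n$. The components of $G_1-G$ therefore represent $a_n$ in the forbidden way.
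\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Proposition~\ref{prop:local} and Lemma~\ref{lem:represent} allow us to extend a quasi-isometry to the Picard groups. We then apply Zilber's theorem \cite{Zil14} in the following form; see also \cite[Fact~1.2 and Theorem~1]{CH25}.

\begin{theorem}[Zilber]\label{thm:zilber}
Let $C,C'$ be curves of genus at least two over algebraically closed fields $\Omega,\Omega'$, embedded in their Jacobians by base points. Let $\Psi:J(\Omega)\to J'(\Omega')$ be an isomorphism of abstract groups with $\Psi(C(\Omega))=C'(\Omega')$. Then $\Psi$ is the map induced by a field isomorphism $\tau:\Omega\to\Omega'$, followed by a bijective isogeny $J^\tau\to J'$.
\end{theorem}

\subsection{The homomorphism of Picard groups}

Fix $g_0$. Put $\Lambda_0=\max_{2\leq g\leq g_0}\Lambda_g$. Choose $0<\epsilon\leq1$ so that Proposition~\ref{prop:local} holds for all $2\leq g,g'\leq g_0$, with $\ell=6g_0$ and $\Lambda=8\Lambda_0$. Let $\varphi$ be as in Theorem~\ref{thm:main}. Then $g=g'$.

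\begin{lemma}\label{lem:extend}
There is a degree-preserving isomorphism of groups $\Psi:\Pic(C)\to\Pic(C')$ such that $\Psi(x)=\varphi x$ for all $x\in C(\Kb)$ outside a bounded set.
\end{lemma}

\begin{proof}
Let $R_0\geq1$ exceed the thresholds in Proposition~\ref{prop:local} and Lemma~\ref{lem:represent}, and suppose that $C[R,2R]$ is nonempty for $R\geq R_0$. For $a\in J(\Kb)$ and $R\geq\max\{R_0,\|a\|\}$, choose a divisor $D$ of length at most $2g$ that represents $a$ and is supported in $C[R,\Lambda_0R]$. Let $\Psi(a)$ be the class of $\varphi D$.

Let $D_1$ be a second choice, made for a radius $R_1$ with $R\leq R_1\leq2R$. Then $D-D_1$ is principal, has length at most $4g$, and is supported in $C[R,\Lambda R]$. Proposition~\ref{prop:local} gives $\varphi D\sim\varphi D_1$. By repeated doubling, $\Psi(a)$ is independent of $D$ and of $R$. Given $a_1$ and $a_2$, represent $a_1$, $a_2$, and $a_1+a_2$ at one radius. The resulting relation has length at most $6g$, so $\Psi$ is a homomorphism.

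Let $R\geq R_0$ and $x,y\in C[R,4R]$. Represent $x-y$ by a divisor $D$ at radius $8R$. Then $x-y-D$ is principal, has length at most $2g+2$, and is supported in $C[R,\Lambda R]$. Hence
\begin{equation}\label{eq:difference}
 \Psi(x-y)=\varphi x-\varphi y.
\end{equation}
Each set $C[2^iR_0,2^{i+1}R_0]$ with $i\geq0$ is nonempty. Passing through these sets in turn proves \eqref{eq:difference} for all $x,y$ of norm at least $R_0$. Extend $\Psi$ to $\Pic(C)$ by setting $\Psi(x)=\varphi x$ for one such point. The same equality then holds for all of them.

The quasi-inverse of Lemma~\ref{lem:qi}(2) gives a homomorphism in the opposite direction. By Lemma~\ref{lem:represent}, the complement of any bounded set in either curve generates its Picard group. The two homomorphisms are therefore mutually inverse.
\end{proof}

\subsection{The isomorphism of schemes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
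Let $\Psi$ be given by Lemma~\ref{lem:extend}. We first show that it maps all of $C(\Kb)$ onto $C'(\Kb')$. Apply \S\ref{sec:ultra} to the constant sequences $C_n=C$ and $C'_n=C'$. Take $F=\bK$ and $k=\bK(r)$, where $r$ is a constant admissible for both curves, and define $F',k'$ in the same way. The points of $C(F)\setminus C(k)$ are the sequences whose norms tend to infinity along the ultrafilter. Applying $\Psi$ to each term gives an isomorphism $\Pic(C_F)\to\Pic(C'_{F'})$ that restricts to a bijection on nonconstant points.

This bijection satisfies (H2). Indeed, two finitely generated extensions are contained in $\bK(r_n)$ and $\bK'(r_n)$ for some admissible sequence $(r_n)$, and any sequence of points with $\|x_n\|\geq nr_n$ has the required property. By Lemma~\ref{lem:constant}, the isomorphism maps $C(F)$ onto $C'(F')$. Applying this to constant sequences, in both directions, gives $\Psi(C(\Kb))=C'(\Kb')$.

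Apply Theorem~\ref{thm:zilber} with the base points $o$ and $\Psi(o)$. On $C(\Kb)$, the map $\Psi$ is induced by a field isomorphism $\tau$, followed by a bijective morphism $C^\tau\to C'$. In characteristic zero this morphism is an isomorphism. In positive characteristic it is an iterate of the relative Frobenius, followed by an isomorphism. On points, that iterate is induced by an automorphism of the perfect field $\Kb'$, which we absorb into $\tau$. In both cases $\Psi$ is induced by an isomorphism of schemes, and it agrees with $\varphi$ outside a bounded set.

For uniqueness, let $\sigma$ be an automorphism of the scheme $C$ that fixes all closed points outside a bounded set. These generate $\Pic(C)$, so $\sigma$ acts trivially on $\Pic(C)$ and fixes every closed point. For each nonconstant rational function $f$, it follows that $\sigma^*f=c_ff$ with $c_f\in\Kb^\times$. The equation $c_{f+1}(f+1)=c_ff+1$ gives $c_f=1$. Nonconstant functions generate the function field, so $\sigma$ is the identity.
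\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isom}]
The Weil height on $\Qb$ is Galois invariant, and the theta polarization is intrinsic. Hence an isomorphism of schemes induces an isometry.

Conversely, lift an isometry $M(C)\to M(C')$ to a map $\varphi:C(\Qb)\to C'(\Qb)$. It is a $1$-quasi-isometry, so by Theorem~\ref{thm:main} it agrees with an isomorphism $\sigma$ outside a bounded set. For any $x$, put $x_1=\sigma^{-1}\varphi x$. Then $d(x_1,y)=d(x,y)$ for all $y$ of large norm. Therefore $\langle x_1-x,y-z\rangle=0$ for all $y,z$ of large norm. These differences generate $J(\Qb)$ by Lemma~\ref{lem:represent}, so $d(x_1,x)=0$. Thus $\sigma$ induces the given isometry. By \eqref{eq:mumford}, a point of large norm is not identified with any other point in $M(C')$. Uniqueness therefore follows from Theorem~\ref{thm:main}.

Finally, the automorphism group of the scheme $C$ maps to $\Gal(\Qb/\bQ)$, and the kernel is the group of $\Qb$-automorphisms. The map is surjective if $C$ is defined over $\bQ$.
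\end{proof}

\subsection{Large distortion}

Theorem~\ref{thm:main} fails with $1+\epsilon$ replaced by $2$. At that distortion, even the genus is lost.

\begin{example}\label{ex:two}
Let $C,C'$ be any curves of genus at least two over $\Qb$. By \eqref{eq:norm}, there is $w>0$ such that, on both curves and for every integer $m\geq0$, the set of points with $mw\leq\|x\|<(m+1)w$ is countably infinite. Choose a bijection between these two sets for each $m$. Together they form a bijection $\varphi:C(\Qb)\to C'(\Qb)$ that changes norms, and hence $\rho$, by a bounded amount. By \eqref{eq:mumford}, for $x\neq y$ we have
\[
 d'(\varphi x,\varphi y)\leq\sqrt2\,\rho(x,y)+O(1)\leq2\,d(x,y)+O(1).
\]
The same bound holds for $\varphi^{-1}$. Thus $\varphi$ is a $2$-quasi-isometry.
\end{example}

The arguments above do not locate the distortion between $1+\epsilon$ and $2$ at which rigidity ends.

\end{document}
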